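\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem*{defn*}{Definition}
\newtheorem*{introPD}{Theorem \ref{thm:PD}}
\newtheorem*{introHR}{Theorem \ref{thm:HR}}

\title{Truncations and the Hodge index theorem for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Backman, Eur, and Simpson: the Chow ring of a matroid satisfies the hard Lefschetz property and the Hodge--Riemann relations in degrees at most 1, for every combinatorially ample class. We show that (i) Poincar\'e duality is inherited from truncations of restrictions, and (ii) near the hyperplane class, a count of degrees makes the Hodge--Riemann form negative definite on an explicit hyperplane. The proof needs no monomial basis, Lorentzian polynomials, Perron--Frobenius theory, or computation in rank 3.
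\end{abstract}

\maketitle

\section{Introduction}

Feichtner and Yuzvinsky \cite{FY04} attached to every matroid a graded ring, modeled on the cohomology of a wonderful compactification. We use the presentation of \cite{AHK18}.

\begin{defn*}
The \textbf{Chow ring} of a loopless matroid $M$ of rank $r=d+1$ on $E$ is
\[
A^\bullet(M):=\frac{\RR[x_F : F \text{ a nonempty proper flat}]}{\langle x_Fx_G \mid F,G \text{ incomparable}\rangle+\langle \sum_{F\ni i}x_F-\sum_{F\ni j}x_F \mid i,j\in E\rangle}.
\]
Its \textbf{hyperplane class} is $\alpha:=\sum_{F\ni i}x_F$, for any $i\in E$.
\end{defn*}

Adiprasito, Huh, and Katz \cite{AHK18} proved the K\"ahler package for this ring, and deduced the Heron--Rota--Welsh conjecture from its degree 1 part. The work of Backman, Eur, and Simpson \cite{BES24} culminates in a new proof of that part. We give a simpler one, suggested by two features of a wonderful compactification $Y\to\PP^d$:
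\begin{enumerate}[label=(\Alph*)]
\item The preimage of a general hyperplane is the wonderful compactification of the truncation.
\item The exceptional divisors span a hyperplane in $A^1(Y)$. On a surface, exceptional curves have a negative definite intersection matrix, by an elementary argument of Mumford \cite{Mum61}.
\end{enumerate}
These serve only as motivation; the proofs apply to all matroids.

\subsection{Main results}
The degree map $\int_M$ and ample classes are recalled in \S\ref{sec:prelim}.

\subsubsection*{\textnormal{(i)} Poincar\'e duality}
We filter $A^\bullet(M)$ by $r$ ideals. Each step of the filtration is controlled by truncations of restrictions of $M$, and the following results by induction on rank.

\begin{introPD}
The pairing $(\xi,\eta)\mapsto\int_M\xi\eta$ on $A^\bullet(M)$ is non-degenerate.
\end{introPD}

\subsubsection*{\textnormal{(ii)} The Hodge--Riemann relations in degree 1}
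The main theorem is \cite[Theorem 6.2.1]{BES24}.

\begin{introHR}
Let $\ell\in A^1(M)$ be combinatorially ample, and let $i\in\{0,1\}$ with $2i\le d$. Then $\ell^{d-2i}\colon A^i(M)\to A^{d-i}(M)$ is an isomorphism. The form $(u,w)\mapsto(-1)^i\int_M uw\,\ell^{d-2i}$ is non-degenerate on $A^i(M)$, and positive definite on the kernel of $\ell^{d-2i+1}$.
\end{introHR}

The key step is to find the signature of $\int_M uw\,\ell^{d-2}$ at one ample class. Write $\ell=t\alpha-v$, where $v$ is a positive combination of the $x_F$ with $\rk F\geq2$. For such a flat, $g(t)=\int_M x_F\ell^{d-1}$ is positive for large $t$ and has degree less than $d-1$. Therefore
\[
\int_M x_F\,v\,\ell^{d-2}=\frac{t\,g'(t)}{d-1}-g(t)<0\qquad\text{for } t\gg0,
\]
and this is exactly the hypothesis of Mumford's argument.

\subsubsection*{\textnormal{(iii)} The simplicial generators}
In \cite{BES24}, the main theorem is derived from the dragon Hall--Rado formula and the Lorentzian property of the volume polynomial. We use neither, and recover both at the end (Theorem \ref{thm:DHR} and Corollary \ref{cor:Lor}).

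\subsection{Earlier work}
The shortest treatment of degree 1 that we know is that of Br\"and\'en and Leake \cite{BL21}; see also \cite{BL23, Ros23}. It combines a Bochner-type matrix inequality, the Perron--Frobenius theorem, connectivity of intervals of flats, a sum-of-squares identity in rank 3, and the closure of Lorentzian polynomials under products. Its conclusion is that the Hessian of the volume polynomial has exactly one positive eigenvalue, also for mixed products of ample classes. To reach Theorem \ref{thm:HR} from it, one must still prove non-degeneracy on $A^1(M)$ and duality with $A^{d-1}(M)$. Our proof consists of these last two steps and the sign computation above, and uses none of the five listed ingredients.

The passage from stars to non-degeneracy, and from one ample class to all, is due to McMullen \cite{McM93} and is used in \cite{AHK18, BES24}. We phrase it with logarithms, so that no theorem on tensor products is needed. Working near $\alpha$ is also the strategy of Backman \cite{Bac26}, who treats all degrees. He assumes Poincar\'e duality and computes the limit of rescaled Gram matrices in a monomial basis. In degree 1, the displayed inequality replaces that computation. Other proofs in all degrees, such as \cite{BHMPW22, Hsi25}, compare the Chow rings of $M$ and of its deletions.

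Poincar\'e duality was proved through flips in \cite{AHK18}, through a semi-small decomposition in \cite{BHMPW22}, and through monomial bases and triangularity in \cite{BES24, DR22, Lar24}. The closest relatives of our filtration are Larson's decomposition of the Chow ring into pieces indexed by flats \cite[\S3]{Lar24}, and the use of truncations and restrictions by Mastroeni and McCullough to prove Koszulness \cite{MM23}.

\subsection*{Organization}
Section \ref{sec:prelim} proves three standard lemmas. Sections \ref{sec:PD} and \ref{sec:HR} prove Theorems \ref{thm:PD} and \ref{thm:HR}. Section \ref{sec:simplicial}, which the main theorem does not need, treats the simplicial generators.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and describe multiplication by $x_F$, multiplication by $\alpha$, and two ways of writing an ample class. Throughout, $M$ is a loopless matroid of rank $r=d+1\geq1$ on $E$. For matroid theory we refer to \cite{Oxl11}.

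\subsection{Chow rings of minors}
It is convenient to present the Chow rings of all intervals of flats as quotients of one ring. Let $R$ be the real polynomial ring with a variable $x_F$ for every flat $F$, including $\emptyset$ and $E$. For $c\colon2^E\to\RR$, put $x(c):=\sum_F c(F)x_F$. Call $m\colon 2^E\to\RR$ \textbf{modular} if it has the form $m(S)=m_0+\sum_{i\in S}m_i$. For flats $K\subsetneq L$, let $A[K,L]$ be the quotient of $R$ by the relations
\[
x_F=0\ \text{ unless } K\subseteq F\subseteq L,\qquad x_Fx_G=0\ \text{ for $F,G$ incomparable},\qquad x(m)=0\ \text{ for $m$ modular}.
\]
The last relations amount to $\sum_F x_F=0$ and $\sum_{F\ni i}x_F=0$ for $i\in L\setminus K$. Using them to eliminate $x_K$ and $x_L$ identifies $A[K,L]$ with the Chow ring of the loopless matroid $(M|L)/K$, and $-x_L$ with its hyperplane class. In particular $A[\emptyset,E]=A^\bullet(M)$, and we lift $\alpha$ to $-x_E\in R$.

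The only result on Chow rings that we quote is the existence of the degree map, which the statement of the main theorem presupposes.

\begin{fact}[{\cite[\S5]{AHK18}}]\label{fact:deg}
We have $A^k(M)=0$ for $k>d$. There is a linear isomorphism $\int_M\colon A^d(M)\to\RR$ sending $x_{F_1}\cdots x_{F_d}$ to $1$ for every maximal chain $F_1\subsetneq\cdots\subsetneq F_d$ of nonempty proper flats.
\end{fact}

We extend $\int_M$ by zero to the other degrees, and write $\int_K^L$ for the degree map of $A[K,L]$.

\subsection{Stars and truncations}
The map in the first lemma is the Gysin map of \cite{BHMPW22}; compare \cite[\S5]{BL21}.

\begin{lem}\label{lem:star}
For each nonempty proper flat $F$, there is a linear map $\psi_F\colon A[\emptyset,F]\otimes A[F,E]\to A^\bullet(M)$ such that:
\begin{enumerate}
\item $\psi_F(\xi\otimes\eta)=x_F\xi\eta$ whenever $\xi$ is a polynomial in the $x_G$ with $\emptyset\subsetneq G\subsetneq F$ and $\eta$ is a polynomial in the $x_G$ with $F\subsetneq G\subsetneq E$;
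\item $\int_M\psi_F(\xi\otimes\eta)=\int_\emptyset^F\xi\cdot\int_F^E\eta$ for all $\xi,\eta$;
\item $u\,\psi_F(\xi\otimes\eta)=\psi_F(u\xi\otimes\eta+\xi\otimes u\eta)$ for all $\xi,\eta$ and every linear form $u\in R$.
\end{enumerate}
\end{lem}

\begin{proof}
We take (1) as the definition, and check the linear relations of the two factors. Multiply the relation $\sum_{G\ni i}x_G-\sum_{G\ni j}x_G$ of $A^\bullet(M)$ by $x_F$. The flats incomparable to $F$ drop out. If $i,j\in F$, the flats containing $F$ cancel, leaving $x_F$ times the corresponding relation of $A[\emptyset,F]$. If $i,j\notin F$, the flats inside $F$ do not occur, leaving $x_F$ times the corresponding relation of $A[F,E]$. So $\psi_F$ is well-defined.

Statement (2) holds because $\psi_F$ raises degrees by one and sends a pair of maximal chains to a maximal chain. For (3), write $u=x(c)$. Subtracting a modular function changes neither side, so we may assume $c(\emptyset)=c(F)=c(E)=0$. The terms of $u$ incomparable to $F$ contribute zero to both sides, and for the other terms (3) follows from (1).
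\end{proof}

Since $x_F=\psi_F(1\otimes1)$, we obtain for linear forms $u_1,\dots,u_k\in R$ that
\begin{equation}\label{eq:split}
\int_M x_F\,u_1\cdots u_k=\Big(\int_\emptyset^F\otimes\int_F^E\Big)\prod_{j=1}^k(u_j\otimes1+1\otimes u_j).
\end{equation}

For $r\geq2$, the \textbf{truncation} $T(M)$ is the loopless matroid of rank $r-1$ whose flats are the flats of $M$ other than its hyperplanes. Comparing presentations gives
\[
A^\bullet(T(M))=A^\bullet(M)/\langle x_H\mid H\text{ a hyperplane of }M\rangle.
\]

\begin{lem}\label{lem:trunc}
If $r\geq 2$, then $\int_M\alpha\xi=\int_{T(M)}\xi$ for all $\xi\in A^\bullet(M)$.
\end{lem}

\begin{proof}
For a hyperplane $H$, expanding $\alpha$ at an element $i\notin H$ gives $\alpha x_H=0$. So the left side factors through $A^\bullet(T(M))$, and it suffices to compare the two sides on $\xi=x_{F_1}\cdots x_{F_{d-1}}$, for a chain $\emptyset=F_0\subsetneq\cdots\subsetneq F_{d-1}$ with $\rk F_j=j$. Expanding $\alpha$ at $i\notin F_{d-1}$ gives $\alpha\xi=x_H\xi$, where $H$ is the closure of $F_{d-1}\cup i$. Both sides are thus $1$.
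\end{proof}

\subsection{Ample classes}
A function $c\colon 2^E\to\RR$ is \textbf{strictly submodular} if $c(S)+c(S')>c(S\cup S')+c(S\cap S')$ for all incomparable $S,S'$. We then call the linear form $x(c)$, and its class in $A^1(M)$, \textbf{(combinatorially) ample}. This is the notion of \cite{BES24}, since subtracting a modular function arranges $c(\emptyset)=c(E)=0$. Restricting $c$ to the sets between $K$ and $L$ shows that $x(c)$ is also ample in every $A[K,L]$.

Let $\mathscr E$ be the set of proper flats of rank at least 2.

\begin{lem}\label{lem:ample}
Let $r\geq2$, and let $\ell\in A^1(M)$ be ample.
\begin{enumerate}
\item We have $\ell=\sum a_Fx_F$, summed over the nonempty proper flats, with all $a_F>0$.
\item The classes $\alpha$ and $x_F$ ($F\in\mathscr E$) span $A^1(M)$. We have $\ell=t_0\alpha-v$, where $v=\sum_{F\in\mathscr E}b_Fx_F$ with all $b_F>0$, and $t\alpha-v$ is ample for all $t\geq t_0$.
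\end{enumerate}
\end{lem}

\begin{proof}
Write $\ell=x(c)$ with $c$ strictly submodular and $c(\emptyset)=0$.

(1) We use the greedy algorithm of \cite{Edm70}. Lower $c$ on all nonempty proper subsets by an $\epsilon>0$ so small that the result $c'$ is submodular. Label $E=[n]=\{1,\dots,n\}$, and put $m_i=c'([i])-c'([i-1])$. Then
\[
c'(S)=\sum_{i\in S}\big(c'(S\cap[i])-c'(S\cap[i-1])\big)\geq\sum_{i\in S}m_i=:m(S),
\]
with equality for $S=\emptyset$ and $S=E$. Take $a_F=c(F)-m(F)\geq\epsilon$.

(2) The atoms partition $E$. So any function can be made to vanish on $\emptyset$ and on the atoms by subtracting a modular function, which proves the spanning claim. Normalize $c$ in this way. It is strictly subadditive on disjoint nonempty sets, and each $F\in\mathscr E$ is a union of two or more atoms, so $b_F:=-c(F)>0$. Finally $t_0=-c(E)$, and lowering $c(E)$ preserves strict submodularity.
\end{proof}

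\section{Poincar\'e duality from truncations}\label{sec:PD}

In this section, we show that a class which pairs to zero with everything can be pushed down a chain of ideals until it lies in $A^d(M)$.

\subsection{The filtration by ranks of flats}

\begin{thm}\label{thm:PD}
The pairing $(\xi,\eta)\mapsto\int_M\xi\eta$ on $A^\bullet(M)$ is non-degenerate. In particular, $\dim A^k(M)=\dim A^{d-k}(M)$.
\end{thm}

For a nonempty proper flat $F$ of rank $k$, choose a chain $F=F_k\subsetneq F_{k+1}\subsetneq\cdots\subsetneq F_d\subsetneq E$ of flats, and put $p_F:=x_{F_k}\cdots x_{F_d}\in A^\bullet(M)$. Put $p_E:=1$.

\begin{lem}\label{lem:p}
The class $p_F$ does not depend on the chain. For $\xi\in R$, the product $\xi p_F$ depends only on the image of $\xi$ in $A[\emptyset,F]$, and $\int_M\xi p_F=\int_\emptyset^F\xi$.
\end{lem}

\begin{proof}
Assume $F\neq E$, and let $\omega$ be the top-degree class of $A[F,E]$ with $\int_F^E\omega=1$. Then $p_F=\psi_F(1\otimes\omega)$. Linear forms annihilate $\omega$, so Lemma \ref{lem:star}(3) gives $\xi p_F=\psi_F(\xi\otimes\omega)$. Now apply Lemma \ref{lem:star}(2).
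\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PD}]
We induct on $r$. Let $I_k$ be the ideal generated by the $p_F$ with $\rk F=k$, so that $I_r=A^\bullet(M)$ and $I_1=A^d(M)$. Suppose that $\int_M y\eta=0$ for all $\eta$. It suffices to show that $y\in I_k$ implies $y\in I_{k-1}$ for $k\geq2$. Indeed, $y$ then lies in $A^d(M)$ and has $\int_M y=0$, so $y=0$.

Write $y=\sum_{\rk F=k}\xi_Fp_F$ with $\xi_F\in R$, and fix $F$ of rank $k$. Any other flat $G$ of rank $k$ is incomparable to $F$, so $x_Fp_G=0$. Since $-x_F$ is the hyperplane class of $M|F$, Lemmas \ref{lem:p} and \ref{lem:trunc} give
\[
0=\int_M y\,x_F\eta=\int_\emptyset^F x_F\,\xi_F\,\eta=-\int_{T(M|F)}\xi_F\,\eta\qquad\text{for all }\eta\in R.
\]
By induction, $\xi_F$ vanishes in $A^\bullet(T(M|F))$. That is, in $A[\emptyset,F]$ it lies in the ideal generated by the $x_H$ with $H\subset F$ and $\rk H=k-1$. As $x_Hp_F=p_H$, Lemma \ref{lem:p} gives $\xi_Fp_F\in I_{k-1}$.
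\end{proof}

\section{The Hodge index theorem}\label{sec:HR}

In this section, we prove the main theorem by induction on rank. For $d\geq2$, write $Q_\ell(u,w):=\int_M uw\,\ell^{d-2}$ for $u,w\in A^1(M)$.

\subsection{Signature and log-concavity}

\begin{thm}\label{thm:HR}
Let $\ell\in A^1(M)$ be ample, and let $i\in\{0,1\}$ with $2i\le d$. Then $\ell^{d-2i}\colon A^i(M)\to A^{d-i}(M)$ is an isomorphism. The form $(u,w)\mapsto(-1)^i\int_M uw\,\ell^{d-2i}$ is non-degenerate on $A^i(M)$, and positive definite on the kernel of $\ell^{d-2i+1}$.
\end{thm}

It suffices to prove the following:
\begin{equation}\label{eq:H}\tag{H}
\textstyle\int_M\ell^d>0,\text{ and if $d\geq2$ then $Q_\ell$ is non-degenerate with exactly one positive eigenvalue.}
\end{equation}
The inequality settles $i=0$. Non-degeneracy makes $\ell^{d-2}$ injective on $A^1(M)$, hence bijective onto $A^{d-1}(M)$ by Theorem \ref{thm:PD}. The kernel of $\ell^{d-1}$ is the $Q_\ell$-orthogonal complement of $\ell$, and $Q_\ell(\ell,\ell)>0$, so $Q_\ell$ is negative definite on it.

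The induction hypothesis will be used in the following form.

\begin{lem}\label{lem:log}
Suppose that \eqref{eq:H} holds for $\ell$, and let $u\in A^1(M)$. Then the second derivative of $\log\int_M(\ell+su)^d$ at $s=0$ is nonpositive, and it is zero only if $u=0$.
\end{lem}

\begin{proof}
If $d=0$ then $A^1(M)=0$. Otherwise, write $u=a\ell+w$ with $\int_M w\ell^{d-1}=0$. If $d=1$, then $w=0$ and the second derivative is $-a^2$. If $d\geq2$, then
\[
\int_M(\ell+su)^d=(1+as)^d\int_M\ell^d+\binom d2s^2\,Q_\ell(w,w)+O(s^3).
\]
The second derivative is thus $-da^2+d(d-1)\,Q_\ell(w,w)/\int_M\ell^d$, and $Q_\ell(w,w)<0$ unless $w=0$.
\end{proof}

\subsection{Proof of the main theorem}
Statement \eqref{eq:H} is trivial for $d=0$. Let $d\geq1$, and assume \eqref{eq:H} for all ample classes on loopless matroids of smaller rank. Lift $\ell$ to an ample linear form in $R$, and let $a_F>0$ be as in Lemma \ref{lem:ample}(1). For a nonempty proper flat $F$ and a linear form $\lambda\in R$, formula \eqref{eq:split} gives
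\begin{equation}\label{eq:g}
g_F(\lambda):=\int_M x_F\lambda^{d-1}=\binom{d-1}{\rk F-1}\int_\emptyset^F\lambda^{\rk F-1}\cdot\int_F^E\lambda^{d-\rk F}.
\end{equation}

\medskip\noindent\textit{Step 1: positivity.}
By \eqref{eq:g} and induction, $g_F(\ell)>0$. Hence $\int_M\ell^d=\sum a_Fg_F(\ell)>0$. From now on, assume $d\geq2$. We also have
\begin{equation}\label{eq:off}
Q_\ell(x_F,x_G)\geq0\qquad\text{for distinct nonempty proper flats }F,G.
\end{equation}
Indeed, the left side is zero if $F$ and $G$ are incomparable. If $F\subsetneq G$, then applying \eqref{eq:split} to $M$ and then to $M/F$ expresses it as a positive multiple of the product of the degrees of the top powers of $\ell$ on $[\emptyset,F]$, $[F,G]$, and $[G,E]$. These are positive by induction.

\medskip\noindent\textit{Step 2: $Q_\ell$ is non-degenerate.}
Let $u\in R$ be a linear form with $Q_\ell(u,\cdot)=0$, and put $f_F(s):=g_F(\ell+su)$. Then $f_F'(0)=(d-1)Q_\ell(u,x_F)=0$, so
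\[
f_F''(0)=f_F(0)\cdot(\log f_F)''(0).
\]
Apply Lemma \ref{lem:log} to the two integrals on the right of \eqref{eq:g}. It shows that $f_F''(0)\leq0$, with equality only if $u$ vanishes in both $A[\emptyset,F]$ and $A[F,E]$. On the other hand, $\sum a_Ff_F(s)=\int_M\ell(\ell+su)^{d-1}$, so
\[
\sum a_Ff_F''(0)=(d-1)(d-2)\,Q_\ell(u,u)=0.
\]
Equality therefore holds for every $F$, and $x_Fu=\psi_F(u\otimes1+1\otimes u)=0$. Since $d\geq2$, multiples of the $x_F$ span $A^{d-1}(M)$. So $u=0$ in $A^1(M)$ by Theorem \ref{thm:PD}.

\medskip\noindent\textit{Step 3: the signature.}
With the notation of Lemma \ref{lem:ample}(2), put $\ell_t:=t\alpha-v$ for $t\geq t_0$. These classes are ample, so Steps 1 and 2 apply to them. In particular the signature of $Q_{\ell_t}$ does not depend on $t$, and we may compute it for $t$ large.

Let $F\in\mathscr E$. Since $\alpha=-x_E$ vanishes in $A[\emptyset,F]$, formula \eqref{eq:g} shows that $g_F(\ell_t)$ is a polynomial in $t$ of degree at most $d-\rk F<d-1$. Its leading coefficient is positive by Step 1. Substituting $v=t\alpha-\ell_t$, we get
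\[
Q_{\ell_t}(x_F,v)=\frac{t}{d-1}\cdot\frac{\partial}{\partial t}\,g_F(\ell_t)-g_F(\ell_t)<0\qquad\text{for }t\gg0.
\]
Fix a $t$ for which this holds for all $F\in\mathscr E$. For $w=\sum_{F\in\mathscr E}y_Fb_Fx_F$, expanding both sides verifies Mumford's identity
\[
Q_{\ell_t}(w,w)=\sum_{F\in\mathscr E}y_F^2\,b_F\,Q_{\ell_t}(x_F,v)-\sum_{\{F,G\}\subseteq\mathscr E}(y_F-y_G)^2\,b_Fb_G\,Q_{\ell_t}(x_F,x_G),
\]
where the last sum is over unordered pairs of distinct flats. By \eqref{eq:off}, this is negative unless all $y_F=0$. So $Q_{\ell_t}$ is negative definite on the span of the $x_F$ with $F\in\mathscr E$, which has codimension at most one in $A^1(M)$. As $Q_{\ell_t}(\ell_t,\ell_t)>0$, it has exactly one positive eigenvalue. This proves \eqref{eq:H}, and with it Theorem \ref{thm:HR}. \qed

\section{The volume polynomial of the simplicial generators}\label{sec:simplicial}

In this section, we recover the results of \cite{BES24} on the \textbf{simplicial generators} $h_S:=-\sum_{F\supseteq S}x_F$, where $\emptyset\neq S\subseteq E$ and the sum includes $F=E$. Note that $h_E=\alpha$.

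\subsection{The dragon Hall--Rado formula}
The proof below follows the approach of Dastidar and Ross \cite{DR22}.

\begin{thm}\label{thm:DHR}
The degree $\int_M h_{S_1}\cdots h_{S_d}$ equals $1$ if $\rk\big(\bigcup_{j\in J}S_j\big)\geq|J|+1$ for all nonempty $J\subseteq\{1,\dots,d\}$, and equals $0$ otherwise.
\end{thm}

\begin{proof}
Assume $d\geq1$, as the case $d=0$ is trivial. The condition says that each nonempty flat $G$ contains at most $\rk G-1$ of the $S_j$. Let $F$ be a nonempty proper flat. If $S\subseteq F$, then $h_S$ is a simplicial generator of $M|F$ and vanishes in $A[F,E]$. Otherwise it vanishes in $A[\emptyset,F]$ and is the generator $h_{S\setminus F}$ of $M/F$. So \eqref{eq:split} gives
\begin{equation}\label{eq:h}
\int_M x_F\,h_{S_2}\cdots h_{S_d}=\int_\emptyset^F\prod_{j\geq2,\ S_j\subseteq F}h_{S_j}\ \cdot\ \int_F^E\prod_{j\geq2,\ S_j\not\subseteq F}h_{S_j}.
\end{equation}

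Suppose that the condition holds. A proper flat $F\supseteq S_1$ contains at most $\rk F-2$ of the other sets, so \eqref{eq:h} vanishes for degree reasons. Since $\alpha-h_{S_1}$ is the sum of these $x_F$, we may replace $S_1$ by $E$. This preserves both the degree and the condition. Doing so for each $S_j$ leads to $\int_M\alpha^d$, which is $1$ by Lemma \ref{lem:trunc}.

Conversely, suppose that the degree is nonzero. We prove the condition by induction on rank. Let $G$ be a flat containing one of the sets, say $S_1$, and pick $i\in S_1$. Then $h_{S_1}$ is the sum of the $x_F$ with $i\in F$ and $S_1\not\subseteq F$, so \eqref{eq:h} is nonzero for one such $F$. Apply the induction hypothesis to the nonempty flats $F\cap G$ of $M|F$ and $(F\vee G)\setminus F$ of $M/F$. The number of sets $S_j$ inside $G$ is then at most
\[
1+\big(\rk(F\cap G)-1\big)+\big(\rk(F\vee G)-\rk F-1\big)\leq\rk G-1.\qedhere
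\]
\end{proof}

\subsection{The Lorentzian property}
By \cite[Theorem 2.30]{BH20}, a homogeneous polynomial with nonnegative coefficients is Lorentzian if and only if each of its partial derivatives, of every order $\geq0$, is zero or log-concave on the positive orthant.

\begin{cor}\label{cor:Lor}
The volume polynomial $\int_M\big(\sum_F t_Fh_F\big)^d$, summed over the nonempty flats, is Lorentzian.
\end{cor}

\begin{proof}
Consider $P_M:=\int_M\big(\sum_S t_Sh_S\big)^d$, summed over all nonempty subsets. Its coefficients are nonnegative by Theorem \ref{thm:DHR}. If all $t_S>0$, then $\sum t_Sh_S=x(c)$ for the strictly submodular function $c(U)=-\sum_{\emptyset\neq S\subseteq U}t_S$. So $P_M$ is log-concave on the positive orthant, by \eqref{eq:H} and Lemma \ref{lem:log}.

By Theorem \ref{thm:DHR}, the derivative $\partial P_M/\partial t_S$ is zero if $\rk S=1$. Otherwise it equals $d\,P_{M'}$, where $M'$ is the principal truncation of $M$ along the closure of $S$. This is the loopless matroid with rank function $U\mapsto\min\{\rk U,\ \rk(U\cup S)-1\}$. Hence every partial derivative of $P_M$ is zero or log-concave. This property persists when we let $t_S\to0$ for the sets $S$ that are not flats.
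\end{proof}

\end{document}
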